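\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\JIS}{\textsc{Job Interval Selection}}
\newcommand{\CP}{\textsc{Colorful Path}}
\newcommand{\SC}{\textsc{Set Cover}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W}[1]}
\newcommand{\decprob}[3]{\begin{quote}#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{quote}}

\title{Interval Scheduling in Subexponential Time\\ and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\paragraph{Abstract.}
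\JIS{} asks for $k$ pairwise disjoint intervals of distinct colors among $n$ colored intervals. Van Bevern, Mnich, Niedermeier, and Weller solved it in randomized $O(5.5^k\cdot n)$ time, and multilinear monomial detection lowers the base to~$2$. We study when the exponential dependence on~$k$ can be removed. We prove the following.
\begin{enumerate}
\item The problem is solvable in deterministic $2^{o(k)}\cdot n^{O(1)}$ time if the intervals have integer end points and length $k^{o(1)}$, if the graph is a proper interval graph with cliques of size $k^{o(1)}$, or if it has cliques of size $o(\log k/\log\log k)$. The same method solves \SC{} on $u$~elements in $2^{o(u)}$ time for sets of size $o(\log u)$, extending the known range $o(\sqrt{\log u})$.
\item In every yes-instance, $k-o(k)$ jobs can be scheduled in $2^{o(k)}\cdot n^{O(1)}$ time.
\item Scheduling all $k$ jobs in that time is possible in general if and only if $\FPT=\Wone$. Moreover, a base below~$2$ for all proper interval graphs would give a base below~$2$ for \textsc{Directed $k$-Path} and for unrestricted \SC{}.
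\end{enumerate}}

\section{Introduction}

A single machine is offered a collection of jobs, each with a list of time intervals in which it could run, and has to run as many jobs as possible. Van Bevern et al.~\cite{BMNW} model this using one color per job.

\decprob{\JIS}{An interval graph $G=(V,E)$ on $n$ vertices, a coloring $\col\colon V\to[\gamma]$, and an integer~$k$.}{Does $G$ have $k$ pairwise non-adjacent vertices with distinct colors?}

\noindent They show that the problem is fixed-parameter tractable with respect to~$k$. From the Exponential Time Hypothesis (ETH), they conclude that only the base of their exponential running time could be improved, even on disjoint unions of three-vertex paths. ETH has now been refuted \cite{Claude,OpenAI}, so the dependence on~$k$ is open again. We give subexponential algorithms for wide classes of instances and identify what prevents them in general.

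\subsection{Known Results}\label{sec:known}

\paragraph{Results for \JIS.}
The problem is APX-hard \cite{Spieksma} and can be approximated within a factor of $1.582$ \cite{COR}. It is solvable in $O(2^\gamma n)$ time \cite{HK}. The algorithms of van Bevern et al.\ \cite[Theorem~4]{BMNW} take $O(5.5^k n)$ time with constant error probability and $O(12.8^k\gamma n)$ time deterministically.

Better bounds follow from general tools. Drawing an arc from each interval to all intervals that start after it ends turns \JIS{} into a special case of the following problem.

\decprob{\CP}{A vertex-colored directed graph on $n$ vertices and an integer~$k$.}{Is there a directed path on $k$ vertices with distinct colors?}

\noindent Let $W_{1,v}=x_{\col(v)}$ and $W_{j,v}=x_{\col(v)}\sum_{u\to v}W_{j-1,u}$. Such a path exists exactly if $\sum_v W_{k,v}$ has a multilinear monomial. Hence, both problems are solvable in randomized $2^k n^{O(1)}$ time by the method of Koutis and Williams \cite{Koutis,Williams}, and in deterministic $2^{k+O(\sqrt k\log^2k)}n^{O(1)}$ time by that of Nederlof~\cite{Nederlof}. These are the best bounds we know of.

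\paragraph{Results after ETH.}
ETH was refuted by OpenAI \cite{OpenAI} and by Claude (Anthropic) \cite{Claude}; Mazor and Pass \cite{MP} gave an elementary refutation. Subexponential algorithms followed for \SC{} \cite{CMZ,KKN} and \textsc{Set Packing} \cite{KPSZ} with sets of bounded size. Koana, Kumabe, and Nederlof \cite{KKN} reach sets of size $o(\sqrt{\log u})$ on $u$~elements. They first sparsify the instance and then call a subexponential algorithm for constraint satisfaction. If an element lies in $\Delta\ge2$ sets on average, then this second step takes $2^{O(u\log\Delta/\sqrt{\log u})}$ time.

Koana and Kumabe \cite{KK} show that unrestricted \SC{} and \textsc{Directed $k$-Path} have subexponential parameterized algorithms if and only if $\FPT=\Wone$. For both problems, the best known base is still~$2$.

\subsection{Our Results}

\paragraph{Algorithms.}
Our main tool is an algorithm for packing sets with $k$ elements in total (Theorem~\ref{thm:packing}). Its exponent is governed by $\sqrt{\log\Delta/\log k}$ in place of $\log\Delta/\sqrt{\log k}$. Thus, it is subexponential for all $\Delta=k^{o(1)}$, not only for $\Delta=2^{o(\sqrt{\log k})}$. (For very small~$\Delta$, the bound of~\cite{KKN} is slightly better, and it needs only polynomial space.) Combining the tool with sparsification gives our main theorem (Theorem~\ref{thm:main}), an exact algorithm for \JIS{} that places no restriction on the number of jobs or intervals. Its structural hypothesis can be dropped at the cost of $o(k)$ jobs (Theorem~\ref{thm:approx}).

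Our proofs do not invoke the refutations of ETH. We know those works \cite{Claude,MP,OpenAI} only through later papers, and the mechanism of Section~\ref{sec:packing} may overlap with theirs. What we claim there is the range of parameters.

\paragraph{Limits.}
One would like $2^{o(k)}n^{O(1)}$ time on all instances. We show that this is impossible unless $\FPT=\Wone$ (Theorem~\ref{thm:w1}). We do \emph{not} obtain a base below~$2$ for unrestricted instances. Instead, we prove that the infimum of the achievable bases is the same for \JIS{} on proper interval graphs as for \CP{} (Theorem~\ref{thm:base}). Table~\ref{tab} gives an overview.

\begin{table}[t]
\centering\small
\caption{Results for \JIS{}, omitting factors polynomial in~$n$. Here, $\ell$ is the maximum interval length, $\omega$ is the maximum clique size, $\eta>0$ is arbitrary, and $c(\eta)>0$. All algorithms are deterministic.}\label{tab}
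\begin{tabular}{lll}
\toprule
Instances & Result & Reference\\
\midrule
$\ell=k^{o(1)}$, or proper with $\omega=k^{o(1)}$ & $2^{o(k)}$ time & Corollary~\ref{cor:main}\\
$\ell\le k^{c(\eta)}$, or proper with $\omega\le k^{c(\eta)}$ & $(1+\eta)^k$ time & Corollary~\ref{cor:main}\\
$\omega=o(\log k/\log\log k)$ & $2^{o(k)}$ time & Corollary~\ref{cor:main}\\
all & $k-o(k)$ jobs in $2^{o(k)}$ time & Theorem~\ref{thm:approx}\\
all, or all proper & $2^{o(k)}$ time iff $\FPT=\Wone$ & Theorem~\ref{thm:w1}\\
all, or all proper & same optimal base as \CP & Theorem~\ref{thm:base}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Organization of this Work.}
Section~\ref{sec:prelim} fixes notation and two standard tools. Section~\ref{sec:packing} contains the packing algorithm, and Section~\ref{sec:jis} applies it to scheduling. Section~\ref{sec:limits} proves the hardness results, and Section~\ref{sec:conclusion} lists what remains open.

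\section{Preliminaries}\label{sec:prelim}

We write $[c]=\{1,\dots,c\}$ and take logarithms to base two. Interval graphs are given by a representation with integer end points. A vertex~$v$ is represented by $I_v=[v_s,v_e]$, which has \emph{length} $v_e-v_s$. Different vertices may have the same interval. An interval graph is \emph{proper} if it has a representation in which no interval strictly contains another. A \emph{solution} is an independent set whose vertices have distinct colors. A \emph{packing} for set families $\F_1,\dots,\F_K$ is a tuple of pairwise disjoint sets $X_i\in\F_i$. To \emph{guess} an object means to try all possibilities.

\paragraph{Running Times.}
We assume $k\ge4$ and put
\[\psi(\eps):=\eps\log^2(1/\eps).\]
We call $\eps>0$ \emph{admissible} if $\log k\le k^{\eps^2}$ and $\eps$ is below a sufficiently small absolute constant, which may differ between statements. Then $\log k\ge1/\eps^2$. Hence, $k$ is large, and factors of $2^{O(k/\log k)}$ are absorbed by $2^{O(\eps k)}$. Constants hidden in $O$-notation do not depend on~$\eps$, so $\eps$ may depend on the instance.

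\paragraph{Color Coding.}
The following variant of color coding \cite{AYZ} is known in a sharper form for $\rho\le\log k$ \cite[Lemma~2.1]{KK}. We include a short proof.

\begin{lemma}\label{lem:hash}
Let $U$ be a set and $2\le\rho\le k$ be integers. In $2^{O((k/\rho)\log\rho+\log^2k)}|U|^{O(1)}$ time, one can list maps $U\to[2\rho k]$ such that, for each $k$-element set $S\subseteq U$, one of them is injective on~$S$.
\end{lemma}

\begin{proof}
We use universal hash families, which have size polynomial in their domain and range. Some member of such a family with range $[k^2]$ is injective on~$S$, so we may assume $|U|\le k^2$.

Let $k_j=\lfloor k/\rho^j\rfloor$ and $U_0=U$. While $k_j\ge1$, round~$j$ starts with a set $U_j$ satisfying $|S\cap U_j|\le k_j$ and guesses a hash function from $U_j$ to $\rho k_j$ new labels. For some choice, at most $k_j/(2\rho)$ pairs in $S\cap U_j$ collide, and these involve at most $k_{j+1}$ elements. Guess the labels at which they collide. The elements with these labels form $U_{j+1}$, and all others keep their label. For correct guesses, no element is left after the last round.

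We use at most $\sum_j\rho k_j\le2\rho k$ labels. There are $O(\log k)$ rounds, and round~$j$ has $k^{O(1)}(e\rho^2)^{k_j/\rho}$ choices.
\end{proof}

\paragraph{Representative Sets.}
We use the weighted representative set theorem of Fomin et al.\ for uniform matroids. The form below results from padding each set to size~$p$ with new elements and giving $A_j$ the weight~$j$.

\begin{lemma}[\cite{FLPS}]\label{lem:rep}
Given a list $A_1,A_2,\dots$ of sets of size at most~$p$ and an integer~$q$, one can select at most $\binom{p+q}{p}$ entries with the following property. For each set $Y$ of size at most~$q$, the first entry disjoint from~$Y$, if there is one, is selected. The time is polynomial in $\binom{p+q}{p}$ and the input size.
\end{lemma}

\section{Packing Sets from Short Lists}\label{sec:packing}

In this section, we solve a packing problem in which the sets may be large and numerous, but each family draws its elements from a short list.

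\begin{theorem}\label{thm:packing}
Let $\eps$ be admissible, $\Delta=k^{\eps^2}$, $h=\lfloor(\log k)/4\rfloor$, and $K=2^h$. For $i\in[K]$, let $\F_i$ be a family of $k_i$-element subsets of a set $J_i$, where $|J_i|\le\beta:=\Delta k/K$ and $\sum_ik_i=k$. One can decide in $2^{O(\psi(\eps)k)}$ time whether there is a packing.
\end{theorem}

\noindent By Lemma~\ref{lem:hash}, it will suffice to treat the case $J_i\subseteq[N]$ with $N=2\lceil1/\eps\rceil k$. We index the families by the points of the cube $C=\mathbb F_2^h$ and define
\[f_i(x):=\sum_{X\in\F_i}\prod_{u\in X}x_u,\qquad P(x):=\prod_{i\in C}f_i(x).\]
We will count packings by a weighted sum of $P(x)$ over $x\in\{\pm1\}^N$.

The first ingredient places the variables in the cube. It shows that, once a few linear forms in~$x$ are known, $f_i$ can be computed from variables close to~$i$. The proof interpolates parity on the middle layers of the cube. This classical idea \cite{ABFR} also underlies non-rigidity results for Hadamard and circulant matrices \cite{AW,DL}.

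\begin{lemma}\label{lem:local}
Let $r=\lceil2\eps\log k\rceil$. In $2^{O(\log^2k)}$ time, one can compute a map $\pi\colon[N]\to C$, a matrix $\sigma\in\{-1,0,1\}^{R\times N}$, and linear forms $L_{i,u}$ and $M_{i,u}$ for $i\in C$ and $u\in J_i$ such that
\begin{enumerate}[i)]
\item $|\pi^{-1}(v)|\le2N/K$ for all $v\in C$,
\item $R=O(k/\log^2k)$ and the first row of $\sigma$ consists of ones, and
\item $x_u=L_{i,u}(x)+M_{i,u}(\sigma x)$, where $L_{i,u}$ involves only variables $x_{u'}$ with $\pi(u')$ at Hamming distance at most~$r$ from~$i$.
\end{enumerate}
The coefficients of the forms are integer multiples of $1/K$ of absolute value $k^{O(1)}$.
\end{lemma}

\begin{proof}
Choose the values of $\pi$ uniformly and pairwise independently. By Chebyshev's inequality, $|J_i\cap\pi^{-1}(v)|>2\beta/K$ has probability at most $K/\beta$, and $|\pi^{-1}(v)|>2N/K$ has probability at most $K/N$. Summed over all $i$ and~$v$, these probabilities are at most
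\[K^3/\beta+K^2/N\le1/\Delta+1/\sqrt k<1.\]
Thus, some $\pi$ avoids all these events. We find it among the $2^{O(\log^2k)}$ affine maps from the binary representations of the elements to~$C$. This gives~(i).

For $a\in C$ and a positive integer $j\le2\beta/K$, define a function $Y_{a,j}$ on~$C$ as follows. Let $Y_{a,j}(v)=x_u$ if $u$ is the $j$-th element of $J_{v+a}\cap\pi^{-1}(v)$, and let $Y_{a,j}(v)=0$ if there is no such element. Then, for each $u\in J_i$,
\begin{equation}\label{eq:shift}
x_u=Y_{a,j}(i+a)\qquad\text{for }a=i+\pi(u)\text{ and some }j.
\end{equation}
View points of $C$ as subsets of $[h]$, and put $\chi_t(v)=(-1)^{|t\cap v|}$ and $\widehat Y_{a,j}(t)=\sum_v\chi_t(v)Y_{a,j}(v)$. Each $\widehat Y_{a,j}(t)$ is a linear form in $x$ with coefficients in $\{-1,0,1\}$.

Call $t\in C$ \emph{bad} for $a$ if $|t\cap a|$ differs from $|a|/2$ by more than $r/2$. By Hoeffding's inequality, at most $2Ke^{-r^2/(2h)}\le2K\Delta^{-8}$ points are bad for~$a$. Let the rows of $\sigma$ be $\sum_ux_u$ and all forms $\widehat Y_{a,j}(t)$ with $t$ bad for~$a$. Then
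\[R\le1+K\cdot\frac{2\beta}{K}\cdot2K\Delta^{-8}=1+4k\Delta^{-7},\]
and (ii) follows from $\Delta\ge\log k$.

At most $r+1$ consecutive integers lie within $r/2$ of $|a|/2$. Interpolate $z\mapsto(-1)^z$ at these integers and substitute $z=|t\cap a|$. The resulting function $q_a(t)$ equals $\chi_t(a)$ unless $t$ is bad for~$a$. By Newton's interpolation formula, its values are integers of absolute value $2^{O(h+r)}=k^{O(1)}$. Since $q_a$ has degree at most~$r$ in the bits of~$t$, its Fourier expansion has the form $q_a(t)=\sum_{|c|\le r}\alpha_{a,c}\chi_t(c)$. Fourier inversion now gives
\begin{align*}
Y_{a,j}(i+a)&=\frac1K\sum_t\chi_t(a)\chi_t(i)\widehat Y_{a,j}(t)\\
&=\sum_{|c|\le r}\alpha_{a,c}Y_{a,j}(i+c)+\frac1K\sum_{t\text{ bad for }a}\bigl(\chi_t(a)-q_a(t)\bigr)\chi_t(i)\widehat Y_{a,j}(t).
\end{align*}
Each $Y_{a,j}(i+c)$ is zero or a variable placed at $i+c$. By~\eqref{eq:shift}, the two summands are the forms required in~(iii).
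\end{proof}

\noindent The second ingredient exploits this locality. We split $P$ into few terms and cut the cube into parts, using a cut that depends on the term.

\begin{lemma}\label{lem:sum}
For each $w\in\{-N,\dots,N\}^R$, one can compute
\[S(w):=\sum_{x\in\{\pm1\}^N,\ \sigma x=w}P(x)\]
in $2^{O(\psi(\eps)k)}$ time.
\end{lemma}

\begin{proof}
Let $d=\lceil2\log(1/\eps)\rceil$ and $h'=\lfloor h/d\rfloor$. Since $\log k\ge1/\eps^2$, we have $h'\ge(\log k)/(10d)$. Fix $h'$ disjoint \emph{blocks} of $d$ coordinates of~$C$, and introduce a variable $\tau_c$ for each block $c\in[h']$.

Obtain $Q_i(x,\tau)$ from $f_i$ in two steps. First, replace each $x_u$ by $L_{i,u}(x)+M_{i,u}(w)$. Then, replace each variable $x_{u'}$ by $x_{u'}\prod_c\tau_c$, where $c$ ranges over the blocks on which $\pi(u')$ and~$i$ differ. Let $Q=\prod_iQ_i$. If $\sigma x=w$, then $Q(x,1,\dots,1)=P(x)$. Writing $[\tau^m]$ for the coefficient of $\tau_1^{m_1}\cdots\tau_{h'}^{m_{h'}}$, we get
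\[S(w)=\sum_mS_m,\qquad\text{where }S_m:=\sum_{x\in\{\pm1\}^N,\ \sigma x=w}[\tau^m]\,Q(x,\tau).\]
The polynomial $Q$ has degree at most $k$ in~$x$, and each occurrence of an $x$-variable comes with at most $r$ distinct $\tau$-variables. Hence, we need only vectors $m\in\{0,\dots,k\}^{h'}$ with $\sum_cm_c\le rk$. There are $2^{O(\log^2k)}$ of them. Fix one. As $r\le3\eps\log k$, some block~$c$ satisfies
\[m_c\le rk/h'\le\varphi:=\lceil30\eps dk\rceil.\]

\emph{Cutting the cube.}
Partition $C$ into $g=2^d=\Theta(\eps^{-2})$ equal parts $C_1,\dots,C_g$ according to the coordinates in block~$c$. The set $U_s=\pi^{-1}(C_s)$ has size at most $2N/g=O(\eps k)$. Call the variables outside $U_s$ \emph{foreign} to part~$s$, and expand
\[\prod_{i\in C_s}Q_i=\sum_\nu\nu(x)\,Q_{s,\nu}(x_{U_s},\tau),\]
where $\nu$ ranges over monomials in the foreign variables. In every monomial of this product, the exponent of $\tau_c$ equals the degree in the foreign variables. Therefore,
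\begin{equation}\label{eq:cut}
[\tau^m]\,Q=\sum_{\substack{\nu_1,\dots,\nu_g\\ \sum_s\deg\nu_s=m_c}}[\tau^m]\prod_{s=1}^g\nu_s(x)\,Q_{s,\nu_s}(x_{U_s},\tau).
\end{equation}
Since $gN/\varphi=O(\eps^{-4})$, the number of summands is at most
\[\binom{gN+\varphi}{\varphi}=2^{O(\varphi\log(1/\eps))}=2^{O(\psi(\eps)k)}.\]

\emph{Evaluating one summand.}
Fix $\nu_1,\dots,\nu_g$, and regroup their product as $\prod_s\nu'_s$, where the monomial $\nu'_s$ contains only variables of~$U_s$. Let $\sigma_s$ consist of the columns of $\sigma$ indexed by~$U_s$. With new variables $y_1,\dots,y_R$, define the Laurent polynomials
\[T_s(y,\tau):=\sum_{z\in\{\pm1\}^{U_s}}y^{\sigma_sz}\,\nu'_s(z)\,Q_{s,\nu_s}(z,\tau).\]
The fixed summand of~\eqref{eq:cut} contributes exactly $[y^w\tau^m]\prod_sT_s$ to~$S_m$. Each $T_s$ and each partial product has at most $(2N+1)^R(k+1)^{h'}=2^{O(k/\log k)}$ terms. Thus, we can multiply them within the time bound.

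It remains to compute $Q_{s,\nu_s}(z,\tau)$ for each of the $2^{O(\eps k)}$ vectors~$z$. Substitute $z$ for $x_{U_s}$ and multiply out $\prod_{i\in C_s}Q_i$ according to its definition. This takes $2^\beta k^{O(1)}$ additions and multiplications of polynomials, where $\beta\le2k^{3/4+\eps^2}$. After each operation, discard all monomials whose foreign part does not divide~$\nu_s$. This does not affect the coefficient of~$\nu_s$ and leaves at most $2^\varphi(k+1)^{h'}$ terms.

All numbers in the computation are integer multiples of $K^{-k}$ with $k^{O(1)}$ bits. The running time is a product of a constant number of factors, each bounded by $2^{O(\psi(\eps)k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Guess a map $\bigcup_iJ_i\to[N]$ from Lemma~\ref{lem:hash} with $\rho=\lceil1/\eps\rceil$. Delete the sets on which it is not injective, and replace the others by their images. A packing of images comes from a packing of the original sets. Conversely, every packing survives under some map. Thus, assume $J_i\subseteq[N]$.

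Let $e_k$ be the elementary symmetric polynomial of degree~$k$. For a monomial $\nu$ of degree~$k$, the average of $e_k(x)\nu(x)$ over $\{\pm1\}^N$ is one if $\nu$ is multilinear and zero otherwise. Hence, the number of packings is $2^{-N}\sum_xe_k(x)P(x)$. If $x$ has $j$ negative entries, then $e_k(x)=[z^k](1-z)^j(1+z)^{N-j}$, which is determined by the first entry of~$\sigma x$. So the number of packings is an explicit linear combination of the $(2N+1)^R=2^{O(k/\log k)}$ values $S(w)$. We compute these using Lemma~\ref{lem:sum}.
\end{proof}

\noindent Before returning to scheduling, we record a consequence for \SC{}.

\begin{corollary}\label{cor:cover}
\SC{} with $u$ elements and sets of size at most $d=o(\log u)$ is solvable in $2^{o(u)}$ time.
\end{corollary}

\begin{proof}
Put $k=u$ and choose an admissible $\eps=o(1)$ with $(12/\eps)^d\le u^{\eps^2}$. We use the following result \cite[Lemma~4.1]{KKN}: for an integer $1\le s\le u/(2d)$ and $D=(6u/(ds))^d$, one can list subfamilies of at most $2Ds$ sets each, one of which contains a minimum cover, in $2^{ds}D^{2s}$ times polynomial time. For $s=\lfloor\eps u/d\rfloor$, we have $D\le(12/\eps)^d$, and the time is $2^{o(u)}$.

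Split a listed subfamily evenly into $K$ groups. The union $J_i$ of group~$i$ has size at most $2D\eps u/K+d\le\beta$. Guess the number $t_i$ of sets taken from group~$i$ and the number $k_i$ of elements assigned to them, where $\sum_ik_i=u$. Let $\F_i$ consist of the $k_i$-element subsets of $J_i$ that can be covered by at most $t_i$ sets of the group. Dynamic programming computes $\F_i$ in $2^\beta u^{O(1)}$ time. Apply Theorem~\ref{thm:packing}, and return the least $\sum_it_i$ for which a packing exists.
\end{proof}

\section{Job Interval Selection}\label{sec:jis}

In this section, we prove the main theorem. We state it first and give examples. Sections~\ref{sec:few} and~\ref{sec:sparse} contain the proof, and Section~\ref{sec:approx} treats arbitrary instances.

\begin{definition}
An instance is \emph{$(\lambda,\mu)$-layered} if its set $\{I_v:v\in V\}$ of distinct intervals is given with a partition into $\lambda$ \emph{layers} such that each interval meets at most $\mu$ intervals of its own layer, including itself.
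\end{definition}

\begin{theorem}\label{thm:main}
Let $\eps$ be admissible. On $(\lambda,\mu)$-layered instances with $(\mu\log k)^\lambda\le k^{\eps^2}$, \JIS{} is solvable in deterministic $2^{O(\eps\log^2(1/\eps)\,k)}\cdot n^{O(1)}$ time.
\end{theorem}

\noindent If all intervals have length at most~$\ell$, then we can take $\lambda=1$ and $\mu=(2\ell+1)(\ell+1)$, however many jobs share an interval. In a proper interval graph with maximum clique size~$\omega$, each closed neighborhood is covered by two cliques, so we can take $\lambda=1$ and $\mu=2\omega$. Any interval graph can be split into $\omega$ independent sets, which gives $\lambda=\omega$ and $\mu=1$. Thus, we obtain the following.

\begin{corollary}\label{cor:main}
\JIS{} is solvable in $2^{o(k)}n^{O(1)}$ time
\begin{enumerate}[i)]
\item if all intervals have length $k^{o(1)}$,
\item on proper interval graphs with $\omega=k^{o(1)}$, and
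\item on interval graphs with $\omega=o(\log k/\log\log k)$.
\end{enumerate}
Moreover, for each $\eta>0$, there is a $c>0$ such that $(1+\eta)^kn^{O(1)}$ time suffices if $k^{o(1)}$ is replaced by $k^c$ in (i) or~(ii).
\end{corollary}

\noindent For constant $\ell$ or $\omega$, the exponent is $O(k(\log\log k)^{5/2}/\sqrt{\log k})$. This covers the instances for which van Bevern et al.\ \cite[Corollary~3]{BMNW} derived their lower bound from ETH.

\subsection{Instances with Few Intervals}\label{sec:few}

We begin with arbitrary interval graphs that are not much larger than the solution.

\begin{proposition}\label{prop:few}
If $\eps$ is admissible and $n\le k^{1+\eps^2}$, then a solution of size $k$ can be found in $2^{O(\psi(\eps)k)}$ time whenever there is one.
\end{proposition}

\begin{proof}
Let $K$ be as in Theorem~\ref{thm:packing}. Sort the vertices by start point and split them into consecutive groups $V_1,\dots,V_K$ of size at most $\lceil n/K\rceil\le k^{1+4\eps^2}/K$. Guess numbers $k_i\ge0$ with sum~$k$ and thresholds $-\infty=\theta_0\le\theta_1\le\dots\le\theta_K$, each of which is $-\infty$ or an end point. There are $2^{O(K\log k)}$ guesses. Let $\F_i$ consist of the color sets of all solutions of size~$k_i$ in $G[V_i]$ whose intervals lie in $(\theta_{i-1},\theta_i]$. We compute it by trying all subsets of~$V_i$.

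A packing for these families gives a solution of size~$k$. Conversely, a solution~$X$ of size~$k$ gives a packing if $k_i=|X\cap V_i|$ and $\theta_i$ is the last end point in $X\cap(V_1\cup\dots\cup V_i)$, or $-\infty$ if this set is empty. Since $\F_i$ uses at most $|V_i|$ colors, Theorem~\ref{thm:packing} applies with $2\eps$ in place of~$\eps$. To find a solution, delete vertices one at a time whenever this leaves a yes-instance.
\end{proof}

\subsection{Sparsification}\label{sec:sparse}

We now reduce the number of intervals. The next lemma uses the sparsification method of Koana et al.~\cite{KKN} and Kundu et al.~\cite{KPSZ}. Its proof follows the latter. The difference is that conflicts are described by two sets per vertex, and only the size of the smaller one enters the exponent.

\begin{lemma}\label{lem:sparse}
Let $H$ be a graph with integer vertex weights. Suppose that each vertex $v$ has sets $A(v)$ and $B(v)$ of sizes at most $a$ and $b\ge a$, respectively, such that $A(u)\cap B(v)\ne\emptyset$ if and only if $u$ and $v$ are equal or adjacent. Let $1\le s\le t$ be integers and
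\[D:=\Bigl(\frac{6bt}{as}\Bigr)^a.\]
In $D^{O(s)}$ times polynomial time, one can list vertex sets of size at most $sD$ with the following property. If $H$ has independent sets of size~$t$, then a heaviest one among them is contained in a listed set.
\end{lemma}

\begin{proof}
Number the vertices. Order vertex sets of equal size by decreasing weight, and break ties by the sum of $2^j$ over their vertex numbers~$j$. Adding the same new vertices to two sets preserves their order. Let $X$ be the first independent set of size~$t$, and extend $A$ and $B$ to vertex sets by taking unions. Each $T\subseteq X$ is the first independent set $T'$ of size $|T|$ with $A(T')\cap B(X\setminus T)=\emptyset$, since every such $T'$ can replace $T$ in~$X$.

Let $\LL_0=\{\emptyset\}$. For $j=1,\dots,s$, sort the independent sets $T$ of size~$j$ that extend a member of $\LL_{j-1}$. Apply Lemma~\ref{lem:rep} to the list of the sets $A(T)$ with $p=as$ and $q=bt$, and let $\LL_j$ consist of the sets~$T$ whose entries are selected. By induction, $\LL_j$ contains all $j$-element subsets of~$X$. Moreover, $|\LL_j|\le\binom{as+bt}{as}\le D^s$.

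For each subset $Z$ of a member of $\LL_s$, let $\LL(Z)=\{T\in\LL_s:Z\subseteq T\}$. List the set $C_Z$ of vertices that lie in at least $|\LL(Z)|/D$ members of $\LL(Z)$. These are at most $2^sD^s$ sets. We have $Z\subseteq C_Z$, and double counting gives $|C_Z|\le sD$.

Assume that no $C_Z$ contains~$X$. Starting with $Z=\emptyset$, add a vertex of $X\setminus C_Z$ to $Z$, and do so $s$ times. The family $\LL(Z)$ stays nonempty because $Z$ extends to an $s$-element subset of~$X$. However, each step divides its size by more than~$D$, which contradicts $|\LL_s|\le D^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ arise from $G$ by joining all vertices of equal color, and let all weights be zero. The independent sets of $H$ are the solutions. For a point~$p$, let $\Sigma_j(p)$ be the set of intervals in layer~$j$ that contain~$p$. Let $j(v)$ be the layer of~$I_v$. Treating colors, intervals, and pairs $(j,\Sigma_j(p))$ as three kinds of elements, define
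\begin{align*}
A(u)&:=\{\col(u),I_u\}\cup\{(j,\Sigma_j(u_s)):j\in[\lambda]\},\\
B(v)&:=\{\col(v)\}\cup\{I_w:w\in V,\ v_s\in I_w\}\cup\{(j(v),\Sigma_{j(v)}(p)):p\in I_v\}.
\end{align*}
These sets share a color exactly if $\col(u)=\col(v)$, and an interval exactly if $v_s\in I_u$. They share a pair exactly if $u_s\in I_v$, because $I_v\in\Sigma_{j(v)}(p)$ for all $p\in I_v$. Two intervals meet if and only if one contains the start point of the other. Hence, $A$ and $B$ describe $H$ as required in Lemma~\ref{lem:sparse}.

We have $|A(u)|=\lambda+2\le3\lambda$. A point lies in at most $\lambda\mu$ distinct intervals. While $p$ moves through~$I_v$, each of at most $\mu-1$ other intervals enters and leaves $\Sigma_{j(v)}(p)$ at most once. Thus, $|B(v)|\le1+\lambda\mu+(2\mu-1)\le3\lambda\mu$.

Apply Lemma~\ref{lem:sparse} with $a=3\lambda$, $b=3\lambda\mu$, $t=k$, and $s=\lceil k/\log k\rceil$. Then
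\[D\le(6\mu\log k)^{3\lambda}\le k^{6\eps^2}\qquad\text{and}\qquad D^s=2^{O(\eps^2k)}.\]
Each listed set has at most $k^{1+6\eps^2}$ vertices. We search it for a solution using Proposition~\ref{prop:few} with $3\eps$ in place of~$\eps$.
\end{proof}

\subsection{Arbitrary Instances}\label{sec:approx}

No structural hypothesis is needed if a vanishing fraction of the jobs may be lost.

\begin{theorem}\label{thm:approx}
Given any yes-instance of \JIS{}, one can find a solution of size at least
\[\Bigl(1-O\Bigl(\frac{\log\log\log k}{\log\log k}\Bigr)\Bigr)k\]
in $2^{O(k/\log^{1/5}k)}n^{O(1)}$ time.
\end{theorem}

\noindent We reduce to the following case, which we can solve exactly.

\begin{lemma}\label{lem:components}
Let $\eps$ be admissible and let $T\ge1$ be an integer with $(\log k)^T\le k^{\eps^2}$. Suppose that no connected component of $G$ contains a solution of size more than~$T$. Then a solution of size $k$, if there is one, can be found in $2^{O(\psi(\eps)k)}n^{O(1)}$ time.
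\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hash}, we may assume that there are $O(k/\eps)$ colors. For each component and each nonempty set of at most $T$ colors, store one solution in that component with exactly these colors, if it exists. As $T\le\log k$, there are $2^{O(\log^2k)}$ color sets, and each is handled in polynomial time by the $O(2^\gamma n)$-time algorithm~\cite{HK}.

Let the stored solutions be the vertices of a graph~$H$, weighted by their sizes. Let $A(v)=B(v)$ consist of the colors of $v$ and the name of its component, and join two vertices if their sets meet. Then $G$ has a solution of size~$k$ if and only if, for some $t\le k$, the graph $H$ has an independent set of size~$t$ and weight at least~$k$.

Guess $t$ and apply Lemma~\ref{lem:sparse} with $a=b=T+1$ and $s=\lceil t/\log k\rceil$. Here, $D\le(6\log k)^{T+1}\le k^{4\eps^2}$ and $D^s=2^{O(\eps^2k)}$. Each listed set involves at most $TsD\le k^{1+5\eps^2}$ vertices of~$G$. Apply Proposition~\ref{prop:few} to these vertices with $3\eps$ in place of~$\eps$.
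\end{proof}

\noindent The reduction is a variant of the block decomposition of Chuzhoy et al.~\cite{COR}.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We may assume that $k$ is large. Let $q$ be the largest integer with $q^{q+1}\le\sqrt{\log k}$, so $q=\Theta(\log\log k/\log\log\log k)$. The \emph{gaps} of a finite set $P\subseteq\mathbb R$ are the components of $\mathbb R\setminus P$. Start with $P_0=\emptyset$ and $Z_0=[\gamma]$, and perform rounds $i=1,\dots,q+1$.

In round~$i$, a \emph{batch} is a solution of size~$q^i$ that lies in one gap of $P_{i-1}$ and has its colors in~$Z_{i-1}$. Repeatedly choose a batch that ends first among those that start after, and share no color with, the batches already chosen in this round. Since $q^i\le\sqrt{\log k}$, the deterministic algorithm of \cite{BMNW} finds it in polynomial time. When none is left, the chosen batches form a solution~$S_i$. If $|S_i|\ge k$, we are done. Otherwise, let $Z_i=\col(S_i)$, and obtain $P_i$ from $P_{i-1}$ by adding the last end point of each chosen batch. Round~$i$ chooses fewer than $k/q^i$ batches, so $|P_i|\le2k/q$.

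We claim that a solution inside a gap of $P_i$ has fewer than $q^i$ vertices with colors in $Z_{i-1}\setminus Z_i$. Otherwise, $q^i$ of them form a batch~$W$. Consider the step of round~$i$ at which all chosen batches that end before $W$ starts, and no others, have been chosen. At this step, $W$ is available. So the next chosen batch ends between the start and the end of~$W$. This puts a point of $P_i$ into the gap, a contradiction.

Each gap of $P_i$ lies in a gap of $P_j$ for $j\le i$. Summing the claim over these~$j$ shows that
\begin{equation}\label{eq:gap}
\text{a solution inside a gap of $P_i$ has at most $2q^i$ vertices with colors outside $Z_i$.}
\end{equation}

Since $|Z_1|<k$ and $Z_1\supseteq\dots\supseteq Z_{q+1}$, there is an $i\in[q]$ with $|Z_i\setminus Z_{i+1}|\le k/q$. Let $G'$ be induced by the vertices that have a color outside~$Z_i$, contain no point of~$P_i$, and meet no interval of~$S_{i+1}$. Every solution in $G'$ can be added to~$S_{i+1}$.

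Let $X$ be a solution of size $k$ in~$G$. At most $|Z_i|\le|S_{i+1}|+k/q$ of its vertices have a color in~$Z_i$, and at most $2k/q$ contain a point of~$P_i$. Any other vertex of $X$ that is missing from $G'$ lies in a gap of $P_i$ that contains a batch of~$S_{i+1}$. By~\eqref{eq:gap}, there are at most $(k/q^{i+1})\cdot2q^i=2k/q$ such vertices. Hence, $G'$ has a solution of size
\[k':=\max\{0,\lceil(1-5/q)k\rceil-|S_{i+1}|\}.\]

Add $k-k'$ isolated vertices with new colors to~$G'$. By~\eqref{eq:gap}, Lemma~\ref{lem:components} applies with $T=2q^q\le\sqrt{\log k}$ and $\eps^2=\log\log k/\sqrt{\log k}$, for which $\psi(\eps)=O(\log^{-1/5}k)$. It yields a solution of size at least $k'$ in~$G'$, which we return together with~$S_{i+1}$.
\end{proof}

\section{Limits of Faster Algorithms}\label{sec:limits}

In this section, we show that Theorem~\ref{thm:main} needs some hypothesis and that Theorem~\ref{thm:approx} needs some loss, unless $\FPT=\Wone$. Here, $2^{o(k)}$ stands for $2^{k/\delta(k)}$ with $\delta$ computable, positive, nondecreasing, and unbounded.

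\begin{theorem}\label{thm:w1}
\JIS{} is solvable in $2^{o(k)}n^{O(1)}$ time if and only if $\FPT=\Wone$. The same holds for its restriction to proper interval graphs with at most $k$ colors.
\end{theorem}

\begin{theorem}\label{thm:base}
Let $c\ge1$. If \JIS{} on proper interval graphs is solvable in $c^kn^{O(1)}$ time, then, for every fixed $\eta>0$, \CP{} is solvable in $(c+\eta)^kn^{O(1)}$ time. This holds for deterministic and for bounded-error randomized algorithms. The degree of the second polynomial depends on~$\eta$.
\end{theorem}

\noindent \textsc{Directed $k$-Path} is the case of \CP{} in which all colors differ. To model \SC{} with budget~$t$, take a vertex $(j,S,x)$ of color~$x$ for each $j\in[t]$, each input set~$S$, and each $x\in S$. Give it arcs to all other vertices $(j,S,x')$ and to all vertices $(j+1,S',x')$. Some path sees every color exactly once if and only if at most $t$ sets cover the universe. Thus, Theorem~\ref{thm:base} implies the following.

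\begin{corollary}
If \JIS{} on proper interval graphs is solvable in $c^kn^{O(1)}$ time for some $c<2$, then \textsc{Directed $k$-Path}, and \SC{} parameterized by the universe size, also have algorithms with a base below~$2$.
\end{corollary}

\subsection{Selecting Sets with Few Extra Colors}

Both theorems rest on one construction. It extends an idea from the kernel lower bound of van Bevern et al.\ \cite[Theorem~5]{BMNW}, who select one of $t$ instances using $\log t$ extra colors. We make many selections from a shared supply of colors, so that each color can encode a digit in a large base.

\begin{lemma}\label{lem:gadget}
Let $z\ge2$ and $L\ge1$ be integers. For $i\in[K]$, let $\F_i$ be a nonempty family of at most $z^L$ sets of size $k_i\ge1$. Let $k^*=\sum_ik_i+2KL$. One can construct at most $(K+1)^{zL}$ instances of \JIS{}, and only one if $z=2$, such that there is a packing if and only if one of them is a yes-instance. Each instance has parameter $k^*$, consists of at most $2Kk^*z^L$ intervals of equal length, and is computable in time polynomial in its size.
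\end{lemma}

\begin{proof}
Let $N=z^L$, and list $\F_i$ as $X_{i,0},\dots,X_{i,N-1}$, with repetitions if necessary. The elements of these sets are colors. For each \emph{level} $j\in\{0,\dots,L-1\}$, we add $K$ pairs of new colors. Each new color carries a \emph{digit} in $\{0,\dots,z-1\}$, and the digits of a pair sum to $z-1$. We guess how many pairs of each kind there are on each level. This gives at most $(K+1)^{zL}$ instances. For $z=2$, there is only one kind of pair.

The interval in \emph{slot} $p\in\mathbb N$ with \emph{offset} $o\in\{0,\dots,N-1\}$ is $[pN+o,\ pN+o+N-1]$. Intervals in the same slot meet. Intervals in slots $p$ and $p+1$ with offsets $o$ and $o'$ are disjoint exactly if $o\le o'$. Intervals in slots further apart are disjoint.

Each family $\F_i$ gets a block of $k_i+2L$ consecutive slots, and blocks are separated by an unused slot. From left to right, a block consists of the following.
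\begin{enumerate}
\item An \emph{opening} slot for each level $j=L-1,\dots,0$. A color of level~$j$ with digit~$a$ appears there at all offsets $o$ with $o\equiv az^j\pmod{z^{j+1}}$.
\item A \emph{middle} slot for each $m\in[k_i]$. At each offset~$o$, it has one interval, whose color is the $m$-th element of~$X_{i,o}$.
\item A \emph{closing} slot for each level $j=0,\dots,L-1$. A color of level~$j$ with digit~$a$ appears there at all offsets $o$ with $N-1-o\equiv az^j\pmod{z^{j+1}}$.
\end{enumerate}
There are $k^*$ used slots. Hence, a solution of size $k^*$ is a choice of one interval per used slot such that the colors are distinct and the offsets do not decrease within a block.

First, let $(X_{i,o_i})_i$ be a packing, and write $o_i=\sum_ja_{i,j}z^j$ in base~$z$. Consider the instance whose $i$-th pair on level~$j$ has the digits $a_{i,j}$ and $z-1-a_{i,j}$. In block~$i$, use offset $o_i$ in the middle slots. In the opening and closing slots of level~$j$, use the two colors of this pair at the respective offsets
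\[\sum_{j'\ge j}a_{i,j'}z^{j'}\qquad\text{and}\qquad N-1-\sum_{j'\ge j}(z-1-a_{i,j'})z^{j'}.\]
Both offsets equal $o_i$ for $j=0$, and we obtain a solution of size~$k^*$.

Second, consider a solution of size $k^*$ in any of the instances. Let $a_{i,j}$ and $b_{i,j}$ be the digits it uses in the opening and closing slots of level~$j$ in block~$i$. Let $o_i\le o'_i$ be its offsets in the first and last middle slots of that block. The offset preceding the opening slot of level~$j$ is a multiple of $z^{j+1}$, where we take it to be zero for $j=L-1$. So the offset grows by at least $a_{i,j}z^j$ in this slot. The mirrored argument applies to closing slots. Therefore,
\[o_i\ge\sum_ja_{i,j}z^j\qquad\text{and}\qquad N-1-o'_i\ge\sum_jb_{i,j}z^j.\]
The $2K$ slots of level $j$ use all $2K$ colors of that level, so $\sum_i(a_{i,j}+b_{i,j})=K(z-1)$. Adding all inequalities gives
\[K(N-1)-\sum_i(o'_i-o_i)\ge K(z-1)\sum_jz^j=K(N-1).\]
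Thus, $o_i=o'_i$ for all~$i$. The middle slots of block~$i$ therefore use exactly the colors in $X_{i,o_i}$, and these sets form a packing.
\end{proof}

\subsection{The Two Reductions}

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
If $\FPT=\Wone$, then multilinear monomials of degree~$k$ in monotone arithmetic circuits can be detected in $2^{o(k)}$ times polynomial time \cite[Theorem~1.2]{KK}. Applying this to the polynomial from Section~\ref{sec:known} solves \JIS{}.

For the converse, we use a standard binary encoding of the $\Wone$-complete problem \textsc{Multicolored Clique} \cite{FHRV}. It asks for a clique with one vertex from each of the classes $V_1,\dots,V_\kappa$ of an $n$-vertex graph. Name each vertex $v$ by $q=\lceil\log n\rceil$ bits $v[1],\dots,v[q]$. For each class~$V_i$, form the family of the sets
\[\{(i,j,p,v[p]):j\ne i,\ p\in[q]\}\qquad\text{for }v\in V_i.\]
For each $i<j$, form the family of the sets
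\[\{(i,j,p,1-v[p]),\ (j,i,p,1-w[p]):p\in[q]\}\qquad\text{for edges }\{v,w\}\text{ with }v\in V_i,\ w\in V_j.\]
If a family is empty, we reject. The set of a vertex $v\in V_i$ is disjoint from the set of an edge with an end in~$V_i$ exactly if that end is~$v$. Sets from any other two different families are disjoint. So packings correspond to the desired cliques.

Apply Lemma~\ref{lem:gadget} with $z=2$ and $L=2q$. In polynomial time, we get one instance on a proper interval graph with $k^*=O(\kappa^2\log n)$. The set sizes add up to the size $2\kappa(\kappa-1)q$ of the universe, so there are at most $k^*$ colors. If $\delta(k^*)\ge\kappa^2$, then $2^{k^*/\delta(k^*)}=n^{O(1)}$. Otherwise, $k^*$ is bounded by a computable function of~$\kappa$. Hence, \textsc{Multicolored Clique} is fixed-parameter tractable.
\end{proof}

\noindent To preserve the base, the number $2KL$ of extra colors has to be a small fraction of~$k$. Sparsification makes this possible: it bounds the logarithm of each family size by $k/K$ times a constant that does not depend on~$K$.

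\begin{proof}[Proof of Theorem~\ref{thm:base}]
Fix an integer $\rho\ge2$, and let $z=\rho^\rho$, $K=\rho z^2$, and $d=\lceil k/K\rceil$. We may assume that $k$ is large in terms of~$\rho$, since bounded $k$ can be handled by brute force. Hidden constants do not depend on~$\rho$. Note that $z\log K=O(K)$ and $\log(\rho K)/K=O(1/\rho)$.

By Lemma~\ref{lem:hash}, we may assume that there are $2\rho k$ colors, at the cost of a factor $2^{O((k/\rho)\log\rho)}n^{O(1)}$. Split the sought path into $K$ segments with prescribed numbers $k_i\in[d]$ of vertices. Guess the first and last vertex of each segment, and check that consecutive segments are joined by arcs. Let $\F_i$ consist of the color sets of all paths with $k_i$ distinctly colored vertices between the guessed ends of segment~$i$. The desired path exists if and only if there is a packing for some guess. Dynamic programming over sets of at most $d$ colors computes the families in
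\[2^{O(d\log(\rho K))}n^{O(1)}=2^{O(k/\rho)}n^{O(1)}\]
time.

Let $H$ have a vertex $v=(i,X)$ of weight zero for each $X\in\F_i$. Let $A(v)=B(v)$ consist of $X$ and a new element for the index~$i$, and join two vertices if their sets meet. The independent sets of size $K$ are the packings. Apply Lemma~\ref{lem:sparse} with $a=b=d+1$, $t=K$, and $s=K/\rho$. Then $D=(6\rho)^{d+1}$ and $D^s=2^{O((k/\rho)\log\rho)}$, and each resulting instance has at most $KD$ sets. Discard the instances with an empty family.

To each remaining instance, apply Lemma~\ref{lem:gadget} with
\[L=\lceil\log_z(KD)\rceil=O\Bigl(\frac{d\log\rho}{\log z}\Bigr)=O\Bigl(\frac{k}{\rho K}\Bigr).\]
This yields $(K+1)^{zL}=2^{O(k/\rho)}$ instances of \JIS{}. Each has size $2^{O(k/\rho)}$ and parameter $k^*=k+O(k/\rho)$. We solve them by the assumed algorithm. In the randomized case, polynomially many repetitions per call make the total error probability small. The overall running time is
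\[c^{\,k+O(k/\rho)}\cdot2^{O((k/\rho)\log\rho)}\cdot n^{O(K)},\]
which is at most $(c+\eta)^kn^{O(K)}$ for sufficiently large~$\rho$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\JIS{} is solvable in subexponential parameterized time on instances with short intervals or small cliques, and up to $o(k)$ jobs on all instances. An exact subexponential algorithm for all instances exists only if $\FPT=\Wone$. Our gains are asymptotic. They need very large~$k$ and give up the linear dependence on~$n$ of the algorithms in~\cite{BMNW}.

Two questions remain open. The first is whether unrestricted \JIS{} has a base below~$2$; by Theorem~\ref{thm:base}, this is the same question as for \CP{}. The second is at which interval length subexponential time is lost. Our algorithm reaches $k^{o(1)}$, whereas the intervals in the proof of Theorem~\ref{thm:w1} have length exponential in~$k$ for fixed~$\kappa$. Polynomially bounded lengths are the next case to decide.

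\end{document}
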